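\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\1}{\mathbf{1}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{\bf A spectral threshold for temporal cliques\\ in general random temporal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keep each edge of an $n$-vertex graph with adjacency matrix $A$ independently with probability $p$, and list the surviving edges in random order. A set of vertices is a \emph{temporal clique} if each of them is joined to every other one by a path that respects this order. For the complete graph, work of Becker et al.\ and of Atamanchuk, Devroye and Lugosi places a jump of the largest temporal clique, from bounded size to size $n-o(n)$, at $p=\log n/n$. We locate the transition for general weighted graphs, under a single nondegeneracy condition. It occurs where the largest diagonal entry of $e^{pA}$ equals $2$. Below this point all temporal cliques have bounded size, and above it there is one of polynomial size. On every regular graph of degree $d\ge n^{\gamma}$ the size jumps to at least $d^{1-o(1)}$. On every dense graph it becomes linear at $p=\log n/\lambda_1$, where $\lambda_1$ is the largest eigenvalue of $A$.
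\end{abstract}

\section{Introduction}

A \emph{temporal graph} is a graph whose edges are linearly ordered. A path is \emph{increasing} if it uses its edges in this order, and $u$ \emph{reaches} $v$ if an increasing path leads from $u$ to $v$. Since every increasing walk contains an increasing path with the same ends, walks would give the same notion. A \emph{temporal clique} is a set of vertices each of which reaches all the others. The paths involved may leave the set.

We study the following random model. Let $A=(a_{xy})$ be a nonzero symmetric $n\times n$ matrix with nonnegative entries and zero diagonal, and let $\lambda_1\ge\dots\ge\lambda_n$ be its eigenvalues. For $p\le1/\max a_{xy}$, make each pair $xy$ an edge with probability $pa_{xy}$, independently, and order the edges uniformly at random. We call the result $G$ and write $\omega$ for the size of its largest temporal clique. When $A$ is the adjacency matrix of a graph, this is a random temporal subgraph of that graph. The complete graph gives the random simple temporal graph of Casteigts, Raskin, Renken and Zamaraev \cite{CRRZ}.

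It is convenient to give each pair a \emph{time stamp} $T_{xy}$, uniform on $[0,1/a_{xy}]$ and independent of the others, with $T_{xy}=\infty$ if $a_{xy}=0$. The edges of $G$ are then the pairs with $T_{xy}\le p$, ordered by their stamps. Under this coupling $\omega$ is nondecreasing in $p$. All limits are taken along a sequence of matrices with $n\to\infty$, logarithms are natural, and ``with high probability'' means with probability tending to one.

For the complete graph, the thresholds for several kinds of temporal connectivity were found in \cite{CRRZ}, and the lengths of increasing paths were studied by Broutin, Kam\v{c}ev and Lugosi \cite{BKL}. Becker, Casteigts, Crescenzi, Kodric, Renken, Raskin and Zamaraev \cite{Becker} showed that, for $p=c\log n/n$, the size $\omega$ passes from $o(n)$ to $n-o(n)$ at $c=1$. The main theorem of Atamanchuk, Devroye and Lugosi \cite{ADL} says that $\omega$ is in fact bounded for $c<1$. This makes the transition far more abrupt than the birth of the giant component of a static random graph.

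Contact networks are rarely homogeneous, and recent work has turned to increasing paths in random geometric graphs \cite{BDKLM}, stochastic block models \cite{BLP} and inhomogeneous random graphs \cite{BC}. For static percolation on a dense graph, Bollob\'as, Borgs, Chayes and Riordan \cite{BBCR} identified the critical probability as $1/\lambda_1$. We know of no general result of this kind for temporal cliques. It is natural to ask whether the abrupt transition is special to the complete graph, and which feature of a network decides where it happens.

We answer both questions. Define $p_c=p_c(A)$ as the unique positive solution of
\[
\max_x\,(e^{p_cA})_{xx}=2 .
\]
For a vertex-transitive graph this equation reads $\sum_i e^{p_c\lambda_i}=2n$. Our only assumption is that, for some fixed $\alpha\in(0,1]$,
\begin{equation}\label{eq:kappa}
\kappa:=p_c^2\,\max_x\sum_y a_{xy}^2\le n^{-\alpha}.
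\end{equation}

\begin{theorem}\label{main}
Fix $\eps\in(0,1/2]$ and assume \eqref{eq:kappa}. The following hold with high probability.
\begin{enumerate}[(i)]
\item If $p\le(1-\eps)p_c$, then $\omega\le C/(\alpha\eps)^2$, where $C$ is an absolute constant.
\item If $p\ge(1+\eps)p_c$, then $\omega\ge n^{\alpha\eps/3}$.
\end{enumerate}
\end{theorem}

We always have $p_c\le\log(2n)/\lambda_1$. Thus \eqref{eq:kappa} holds for every graph whose maximum degree $\Delta$ satisfies $\lambda_1\ge n^{\alpha}\sqrt\Delta$. This includes all regular graphs of degree at least $n^{2\alpha}$ and all graphs of average degree at least $n^{1/2+\alpha}$. Some such condition is needed, since a star has no temporal clique of size three, whatever the value of $p$.

When the largest degree is comparable to $\lambda_1$, the size of the jump does not depend on $\eps$, up to a factor $n^{o(1)}$.

\begin{theorem}\label{jump}
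Fix $\beta,\gamma\in(0,1]$ and $\eps\in(0,1/2]$. Suppose that all entries of $A$ are at most $1$, and that its largest row sum $d$ satisfies $d\ge n^\gamma$ and $\lambda_1\ge\beta d$. Then \eqref{eq:kappa} holds with $\alpha=\gamma/2$ for large $n$, and
\[
(1-o(1))\log d\le\lambda_1p_c\le\log(2n).
\]
If $p\ge(1+\eps)p_c$, then with high probability $\omega\ge d\,n^{-C/\log\log n}$, where $C=C(\beta,\gamma,\eps)$.
\end{theorem}

So on \emph{every} regular graph of polynomial degree $d$, the largest temporal clique jumps from $O(1)$ to at least $d^{1-o(1)}$. Disjoint copies of $K_{d+1}$ show that the exponent cannot be improved. For two important classes of graphs we get more.

\begin{corollary}\label{linear}
Let $A$ be the adjacency matrix of a graph, and fix $\eps\in(0,1/2]$.
\begin{enumerate}[(i)]
\item If $\lambda_1\ge\beta n$ for a fixed $\beta>0$, then $p_c\sim\log n/\lambda_1$. For $p\ge(1+\eps)p_c$, with high probability $\omega\ge cn$, where $c=c(\beta)>0$.
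\item If the graph is $d$-regular with $d\ge n^\gamma$ and $\lambda_2\le\gamma'd$, for fixed $0<\gamma'<\gamma$, then $p_c\sim\log n/d$. For $p\ge(1+\eps)p_c$, with high probability $\omega=n-o(n)$.
\end{enumerate}
\end{corollary}

Part (i) is a temporal counterpart of the theorem of \cite{BBCR}: on any dense graph, ordering the edges delays the threshold by a factor asymptotic to $\log n$. Part (ii), together with Theorem \ref{main}, recovers the transition for the complete graph.

In general $\lambda_1$ does not determine $p_c$. In the $d$-regular power of a cycle, nearly all the mass of a row of $e^{pA/2}$ lies on $O(d\log n)$ vertices when $p\le 2p_c$. The Cauchy--Schwarz inequality then gives $p_c\sim\log d/d$ for polynomial $d$, the other extreme allowed by Theorem \ref{jump}. For a second example, take power-law weights $a_{xy}=(xy)^{-c}$ on $\{1,\dots,n\}$ with $0<c<1/2$. This matrix has rank one apart from its diagonal. A direct computation shows that \eqref{eq:kappa} holds and that $p_c\sim(1-2c)\log n/\lambda_1$.

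We do not determine the width of the critical window, nor the threshold for cliques of linear size outside the cases above. For the complete graph our subcritical constant has order $\eps^{-2}$, whereas \cite{ADL} states the bound $\lceil 1/(1-c)+1\rceil$. As it appears in the arXiv version, that bound needs a correction for $c\le1/2$. Indeed, a $4$-cycle in which two opposite edges precede the other two is a temporal clique, and such cycles are present with high probability. Our proof does not rely on \cite{ADL}.

The main difficulty below $p_c$ is that the paths joining the vertices of a clique may overlap heavily. We bend the time interval into a circle and consider trails that wind around it at most once. Each such trail between two given vertices is polynomially unlikely, and a deterministic argument finds too many of them in any large clique. Above $p_c$ we first build cliques around a single vertex, in the manner of the pivots of \cite{CRRZ}. For Theorem \ref{jump} we use three time phases, as in \cite{Becker}, and select the clique by dependent random choice \cite{FS}. The comparison of reachability with $e^{tA}$ is familiar from first-passage percolation \cite{FP,Martinsson}, and the diagonal of $e^A$ is the subgraph centrality of Estrada and Rodr\'iguez-Vel\'azquez \cite{ER}.

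\section{Weighted walks}\label{walks}

This section collects the estimates used throughout. A \emph{trail} is a walk with at least one edge and no repeated edge. The weight $a(\pi)$ of a walk $\pi$ is the product of the entries of $A$ along it. A trail $\pi$ with $k$ edges is increasing, with all its stamps in a given subinterval of $[0,p]$ of length $s$, with probability $a(\pi)s^k/k!$. The expected number of such trails between two given vertices is therefore at most
\[
\eta(s):=\max_{x,y}\,(e^{sA}-I)_{xy}.
\]
Let $\phi_1,\dots,\phi_n$ be orthonormal eigenvectors of $A$, with $\phi_1\ge0$, and put
\[
\psi(y)=e^y-1-y=y^2\int_0^1(1-u)e^{uy}\,du\ge0 .
\]
Then
\begin{equation}\label{eq:spectral}
e^{sA}=I+sA+\sum_i\psi(s\lambda_i)\,\phi_i\phi_i^{T},
\qquad
\sum_i\lambda_i^2\phi_i(x)^2=\sum_ya_{xy}^2 .
\end{equation}
We often use the fact that the largest absolute value of an entry of a positive semidefinite matrix is attained on its diagonal.

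\begin{lemma}\label{growth}
We have $\log(1/\kappa)\le\lambda_1p_c\le\log(2n)$. Moreover,
\[
\eta(sp_c)\le\kappa^{1-s}+\kappa^{1/2}\quad\text{for }0\le s\le1,
\qquad
\max_x\,(e^{sp_cA})_{xx}\ge\kappa^{1-s}\quad\text{for }s\ge1 .
\]
\end{lemma}

\begin{proof}
Define
\[
f(s)=\max_x\sum_i\big(p_c\lambda_i\phi_i(x)\big)^2\int_0^1(1-u)e^{usp_c\lambda_i}\,du .
\]
By \eqref{eq:spectral}, $\max_x(e^{sp_cA})_{xx}=1+s^2f(s)$. Hence $f(1)=1$, while $f(0)=\kappa/2$. As a maximum of mixtures of exponentials, $f$ is log-convex. It follows that $f(s)\le\kappa^{1-s}$ on $[0,1]$ and $f(s)\ge\kappa^{1-s}$ on $[1,\infty)$. This gives the last inequality of the lemma. It also gives the bound on $\eta$, because the sum in the first identity of \eqref{eq:spectral} is positive semidefinite and $p_ca_{xy}\le\kappa^{1/2}$. Finally, $1=f(1)\le\kappa e^{\lambda_1p_c}$ and $e^{\lambda_1p_c}\le\operatorname{tr}e^{p_cA}\le2n$.
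\end{proof}

Put $\ell=\lceil20\log n\rceil$. The entries of $A^k$ are at most $\lambda_1^k$, so for $s\le2p_c$ and large $n$,
\begin{equation}\label{eq:long}
\sum_{k>\ell}\frac{s^k(A^k)_{xy}}{k!}\le\sum_{k>\ell}\Big(\frac{2e\log(2n)}{k}\Big)^k\le n^{-20}.
\end{equation}
The next bound lets us discard walks that intersect themselves. Write $m_j=\max_{x,y}(A^j)_{xy}$.

\begin{lemma}\label{split}
If $i,j\ge1$, $k=i+j$ and $t>0$, then $m_im_j\,t^k/k!\le(k+1)\,\eta(t/2)\,\eta(t)$.
\end{lemma}

\begin{proof}
Multiplying $m_i(ti/k)^i/i!\le\eta(ti/k)$ by the corresponding inequality for $j$ gives
\[
m_im_j\frac{t^k}{k!}\cdot\binom ki\Big(\frac ik\Big)^i\Big(\frac jk\Big)^j\le\eta(t/2)\,\eta(t).
\]
The factor after the dot is the largest probability of a $\operatorname{binomial}(k,i/k)$ distribution, so it is at least $1/(k+1)$.
\end{proof}

To show that increasing paths exist, we divide $[0,p]$ into finitely many intervals, called \emph{slots}. A \emph{contact} is a pair $(e,J)$, where $e$ is a pair of vertices and $J$ is a slot. It has weight $a_e|J|$, and it \emph{occurs} if $T_e\in J$. A \emph{schedule} is a path or cycle, traversed from a given first vertex, with strictly increasing slots assigned to its edges. We regard it as a set of contacts.

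A schedule may also contain \emph{marks}. These are events independent of each other and of the stamps, and the weight of a mark is its probability. For a set $\xi$ of contacts and marks, let $w(\xi)$ be the product of their weights. A schedule occurs if all its elements do.

\begin{lemma}\label{janson}
For a nonempty family $\Gamma$ of schedules of positive weight, let
\[
\mu=\sum_{\xi\in\Gamma}w(\xi),\qquad
D=\max_{\xi\in\Gamma}\ \sum_{\xi'\in\Gamma:\ \xi'\cap\xi\ne\emptyset}w(\xi'\setminus\xi).
\]
The probability that no member of $\Gamma$ occurs is at most $e^{-\mu/D}$.
\end{lemma}

\begin{proof}
Suppose first that all contacts and marks occur independently, with probabilities equal to their weights. Janson's inequality \cite[Theorem 2.18]{JLR} bounds the probability by $\exp(-\mu^2/\overline\Delta)$, where $\overline\Delta=\sum_{\xi\cap\xi'\neq\emptyset}w(\xi\cup\xi')\le\mu D$.

We pass to the true model one pair $e$ at a time, following McDiarmid \cite{McD}. Condition on the marks and on the contacts of all other pairs. A schedule uses $e$ at most once. So either some member of $\Gamma$ occurs regardless of $e$, or one occurs exactly when $e$ has an occurring contact in a certain set of slots. In the true model the latter event has probability equal to the sum of the weights of these contacts. In the independent model its probability is at most that sum.
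\end{proof}

We will bound $D$ as follows. Let $\xi$ and $\xi'$ be schedules with at most $\ell+4$ contacts, either both paths or both cycles with the same first vertex. Cut $\xi'$ into \emph{runs}, the maximal stretches of contacts that belong to $\xi$, and \emph{detours}, the maximal stretches of contacts that do not. Two consecutive contacts of a run are also consecutive in $\xi$. Given $\xi$, a run and its direction can thus be specified in at most $L:=2(\ell+4)^2$ ways.

The \emph{pattern} of $\xi'$ is the list of its runs, together with the information whether $\xi'$ begins with a detour and whether it ends with one. There are at most $4L^{m+1}$ patterns with $m$ detours. A pattern confines the detours to disjoint time intervals. It also fixes their ends, except possibly the first and last vertices of $\xi'$. The detours with given ends in an interval of length $s$ have total weight at most $\eta(s)$.

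\section{Proof of Theorem \ref{main}}\label{proofmain}

We start with the subcritical case, which rests on two deterministic lemmas. The \emph{rank} of a graph is its number of edges, minus its number of vertices, plus its number of components. It does not increase under taking subgraphs or contracting edges.

\begin{lemma}\label{gossip}
A temporal clique in a temporal graph of rank $c$ has at most $c+3$ vertices.
\end{lemma}

\begin{proof}
We use the gossip theorem \cite{BS,HMS}: if $m\ge4$ people exchange all they know in a sequence of two-person calls, then at least $2m-4$ calls are needed for everyone to learn everything.

Let the clique have $m\ge4$ vertices. Partition its component into connected sets, each containing exactly one vertex of the clique. Contract these sets and delete loops. The result is a connected multigraph with $m$ vertices and at most $m-1+c$ edges. Increasing paths become increasing walks, so every vertex reaches every other. Hence $m-1+c\ge2m-4$.
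\end{proof}

Call a trail of $G$ \emph{circular} if some cyclic shift of its sequence of stamps is increasing. Increasing trails are circular, and the property passes to subsequences of the stamps. Call a vertex set $W$ \emph{saturated} if it contains all vertices of every circular trail with both ends in $W$. The two ends may coincide. Intersections of saturated sets are saturated, so every set $R$ lies in a smallest saturated set $\overline R$.

\begin{lemma}\label{exchange}
Let $W$ be saturated and let $u,v\notin W$ be distinct. If $P$ is an increasing path from $u$ to $v$ and $P'$ is an increasing path from $v$ to $u$, then $P$ or $P'$ is disjoint from $W$.
\end{lemma}

\begin{proof}
Suppose that $P$ enters a vertex $y\in W$ at time $s$ and that $P'$ enters a vertex $z\in W$ at time $s'$. By symmetry assume $s\le s'$. Follow $P'$ from $z$ to $u$, and then $P$ from $u$ to $y$. All stamps in the first part exceed $s'$, and all stamps in the second part are at most $s$. This is a circular trail from $z$ to $y$ through $u$, so $u\in W$, a contradiction.
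\end{proof}

For the proof of part (i) we may take $p=(1-\eps)p_c$. Lemma \ref{growth} gives $\eta(p)\le2n^{-\alpha\eps}$. Set
\[
k=\lceil2/(\alpha\eps)\rceil,\qquad r=8k+9 .
\]

\begin{lemma}\label{rank}
With high probability, for every set $R$ of at most $r$ vertices, the subgraph of $G$ induced by $\overline R$ has rank less than $kr$.
\end{lemma}

\begin{proof}
It suffices to consider $|R|=r$. By \eqref{eq:long}, with high probability no increasing trail has more than $\ell$ edges. In that case no circular trail has more than $2\ell$ edges.

We build the induced subgraph on $\overline R$, starting from the vertex set $W=R$ and no edges. As long as $W$ is not saturated, add a shortest circular trail that has both ends in $W$ and a vertex outside $W$. Its interior vertices lie outside $W$, since otherwise we could split it. They are distinct, since otherwise we could cut out a closed piece. In particular, all its edges are new. When $W=\overline R$, add the missing induced edges one by one. Each of them is also a circular trail.

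Every step raises the rank by at most one. So if the final rank is at least $kr$, then $G$ contains a sequence of $kr$ edge-disjoint circular trails of at most $2\ell$ edges, each with its ends in $R$ or on earlier trails.

A given trail $\pi$ with $j$ edges is present and circular with probability $j\,a(\pi)p^j/j!$. For given ends, these probabilities add up to at most $2\ell\eta(p)$ over all trails with $j\le2\ell$. Edge-disjoint trails behave independently. Summing also over $R$, the expected number of such sequences is at most
\[
n^r\Big((r+2\ell kr)^2\cdot2\ell\eta(p)\Big)^{kr}\le n^{r-\alpha\eps kr+o(1)}\le n^{-r+o(1)}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Assume the conclusion of Lemma \ref{rank}, and let $S$ be a temporal clique. We show that $|S|<4(kr+2)$, which suffices. Suppose otherwise.

If $|R|\le r$, then increasing paths between vertices of $\overline R$ stay in $\overline R$. Thus $S\cap\overline R$ is a temporal clique of the subgraph induced by $\overline R$, and Lemma \ref{gossip} gives
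\begin{equation}\label{eq:few}
|S\cap\overline R|\le kr+2 .
\end{equation}
Choose $R=\{u_1,\dots,u_r\}$ by sampling from $S$ without replacement, and let $W_{ij}=\overline{R\setminus\{u_i,u_j\}}$. Call $\{i,j\}$ \emph{free} if $u_i,u_j\notin W_{ij}$. Conditioning on the other $r-2$ vertices and using \eqref{eq:few}, we see that each pair is free with probability at least $1/2$. Now also split the indices into two classes at random. For some outcome, the set $B$ of free pairs with one index in each class satisfies
\begin{equation}\label{eq:B}
|B|\ge\frac14\binom r2=(k+1)r .
\end{equation}
We write these pairs as $ij$, with $i$ in the first class.

By Lemma \ref{exchange}, for each $ij\in B$ there is an increasing path $P_{ij}$ between $u_i$ and $u_j$, in one of the two directions, that avoids $W_{ij}$. In particular, it contains no other vertex of $R$. If $i'\ne i$ and $j'\ne j$, then $P_{i'j'}$ lies inside $W_{ij}$, so $P_{ij}$ and $P_{i'j'}$ are vertex-disjoint.

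We claim that each $P_{ij}$ has an edge lying on none of the other paths. Let $V_i$ consist of $u_i$ and the vertices of the paths $P_{ij'}$ with $j'\ne j$. Let $V_j$ consist of $u_j$ and the vertices of the paths $P_{i'j}$ with $i'\ne i$. By the previous paragraph, $V_i$ and $V_j$ are disjoint. Hence $P_{ij}$ has an edge with exactly one end in $V_i$. This edge lies inside neither $V_i$ nor $V_j$, and the remaining paths do not meet $P_{ij}$. The claim follows.

Add the paths one at a time to the edgeless graph on $R$. Each has both ends in the current graph and contributes a new edge. It therefore increases the number of edges minus the number of vertices by at least one. The union of the paths thus has rank greater than $|B|-r$, which is at least $kr$ by \eqref{eq:B}. But this union lies inside $\overline R$, contradicting Lemma \ref{rank}.
\end{proof}

We turn to the supercritical case. The following notation is used for the rest of the paper. By monotonicity we take $p=(1+\eps)p_c$, and we put
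\[
t=(1+\eps/2)p_c,\qquad \sigma=\eps p_c/4,\qquad K=e^{tA},\qquad M=\max_{x,y}K_{xy},\qquad\delta=\eta(p/2).
\]
Thus $[0,p]$ consists of an \emph{early} interval of length $\sigma$, a \emph{middle} interval of length $t$ and a \emph{late} interval of length $\sigma$. Since $p/2\le3p_c/4$, Lemma \ref{growth} gives
\[
M\ge n^{\alpha\eps/2},\qquad\delta\le2n^{-\alpha/4}.
\]
Half of the time interval is therefore still subcritical. In particular, $\delta$ times any fixed power of $\log n$ tends to zero. Lemma \ref{split} gives
\begin{equation}\label{eq:split}
m_im_j\,t^{i+j}/(i+j)!\le(i+j+1)\,\delta M\qquad(i,j\ge1).
\end{equation}

The value $M$ is attained on the diagonal. If $K_{xx}=M$, then
\begin{equation}\label{eq:moment}
(A^jK)_{xx}\ge M\Big(\frac{\log M}{t}\Big)^j\qquad\text{for even }j .
\end{equation}
Indeed, $(A^jK)_{xx}/M$ is the $j$-th moment of the probability measure that gives mass $e^{t\lambda_i}\phi_i(x)^2/M$ to $\lambda_i$. The mean of this measure is the derivative at $s=t$ of the convex function $\log(e^{sA})_{xx}$, which vanishes at $s=0$. So the mean is at least $\log M/t$, and \eqref{eq:moment} follows from Jensen's inequality.

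\begin{proof}[Proof of Theorem \ref{main}(ii)]
Divide each of the early and late intervals into two \emph{windows} of length $\tau=\sigma/2$. Put $b=\tau\log M/t$, which is at least a positive constant times $\log n$. For $0\le j\le4$ let
\[
F_j=\max_{x,y}\tau^j(A^jK)_{xy}.
\]
For even $j$ the maximum is attained on the diagonal. The Cauchy--Schwarz inequality, applied to the spectral expansion, gives $F_1^2\le F_0F_2$, $F_2^2\le F_0F_4$ and $F_3^2\le F_2F_4$. By \eqref{eq:moment} we have $F_2\ge b^2F_0$, and hence $F_4\ge b^2F_2$. Altogether,
\begin{equation}\label{eq:F}
F_j\le b^{\,j-4}F_4\quad(0\le j\le4),\qquad F_4\ge M .
\end{equation}

Fix a vertex $x$ with $\tau^4(A^4K)_{xx}=F_4$. Mark each vertex independently with probability $q=n^{-\alpha\eps/3}$. Cut each window and each half of the middle interval into $N$ equal slots, where $N$ is sufficiently large in terms of $A$. Let $\Gamma$ consist of the scheduled cycles from $x$ to $x$ that have exactly one contact in each window and at most $\ell$ contacts in the middle interval. The \emph{centre} of such a cycle is the vertex it occupies at time $p/2$. We include the mark of the centre in the schedule.

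We first estimate $\mu$. As $N\to\infty$, the total weight of all closed walks from $x$ with one contact in each window tends to $F_4$, not counting marks. As in \eqref{eq:long}, those with more than $\ell$ middle contacts contribute at most $(\tau\lambda_1)^4n^{-20}=o(1)$.

A closed walk with $k\ge4$ edges that is not a cycle splits into a closed walk of some length $j\ge1$ and a closed walk of length $k-j\ge1$ through $x$. There are at most $k^2$ choices for $j$ and the position of the split, and each choice has total $A$-weight at most $m_jm_{k-j}$. The time factor is $\tau^4t^{k-4}/(k-4)!\le k^4t^k/k!$. By \eqref{eq:split}, these walks contribute at most $\sum_{k\le\ell+4}k^6(k+1)\delta M=o(M)$. Hence
\[
\mu\ge(1-o(1))\,qF_4,\qquad\text{where } qF_4\ge n^{\alpha\eps/6}.
\]

To bound $D$, fix $\xi\in\Gamma$. Consider first the schedules $\xi'$ with the same centre as $\xi$. We decompose their two halves separately into runs and detours. Every detour lies in an interval of length at most $p/2$, so these schedules contribute at most
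\[
\Big(\sum_{m\ge0}4L^{m+1}\delta^m\Big)^2=O(\ell^4).
\]

For every other $\xi'$ meeting $\xi$, the weight $w(\xi'\setminus\xi)$ includes a factor $q$, and $\xi'$ has at least one run and at least one detour. The pattern determines the windows used by each detour. If a detour uses $j$ windows, its possible choices have total weight at most $F_j\le F_4$. At most one detour is confined to an interval longer than $p/2$. So the patterns with two or more detours contribute at most
\[
q\sum_{m\ge2}4L^{m+1}\delta^{m-1}F_4=o(qF_4).
\]
If there is a single detour, then $\xi'$ consists of the first $i$ contacts of $\xi$, the detour, and the last $i'$ contacts of $\xi$, where $i+i'\ge1$. The detour uses at most $4-\min(i,2)-\min(i',2)$ windows. By \eqref{eq:F}, these patterns contribute at most
\[
qF_4\Big(\Big(1+\frac1b+\frac{\ell+4}{b^2}\Big)^2-1\Big)=o(qF_4).
\]
Thus $D=o(\mu)$. By Lemma \ref{janson}, some member of $\Gamma$ occurs with high probability.

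Let $S$ be the set of vertices that are reached from $x$ within $[0,p/2]$ and that reach $x$ within $[p/2,p]$. We have shown that $S$ contains a marked vertex with high probability. The marks are independent of $S$, so the probability that it contains none is at least $(1-q)^{1/q}\,\prob(|S|\le1/q)$. Hence $|S|>1/q$ with high probability.

Finally, exchange the two halves of the interval $[0,p]$. This preserves the law of $G$. In the new graph, every vertex of $S$ reaches $x$ before time $p/2$ and is reached from $x$ after that time. So $S$ is a temporal clique of the new graph.
\end{proof}

\section{Proof of Theorem \ref{jump} and Corollary \ref{linear}}\label{proofjump}

We now work under the hypotheses of Theorem \ref{jump}. By Lemma \ref{growth},
\[
\kappa\le dp_c^2\le\frac{\log^2(2n)}{\beta^2d}.
\]
This gives \eqref{eq:kappa} with $\alpha=\gamma/2$, and then the same lemma gives the stated bounds on $\lambda_1p_c$. In particular, $dp_c$ is of order $\log n$.

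We keep the notation $p,t,\sigma,K,M,\delta$. This time we divide each of the early and late intervals into seven windows of length $\tau=\sigma/7$, and we put
\[
h=(2d\tau)^7=\Theta(\log^7n).
\]
A single pair of vertices may fail to be connected with a probability that is too large for a union bound. The next lemma shows that pairs of polylogarithmic sets do not have this defect.

\begin{lemma}\label{connect}
Let $X,Y,Z$ be disjoint vertex sets with $|X|,|Y|\le h$ and $|Z|\le14h$. Suppose that
\begin{equation}\label{eq:linked}
\sum_{x\in X}\sum_{y\in Y}K_{xy}\ge hM\log^4n .
\end{equation}
Then, for large $n$, with probability at least $1-n^{-3}$ there is an increasing path from $X$ to $Y$ that avoids $Z$ and has all its stamps in the middle interval.
\end{lemma}

\begin{proof}
Cut the middle interval into $N$ equal slots, with $N$ sufficiently large. Let $\Gamma$ consist of the scheduled paths from $X$ to $Y$ in these slots that avoid $Z$ and have at most $\ell$ edges. As $N\to\infty$, the total weight of all scheduled walks from $X$ to $Y$ tends to the left side of \eqref{eq:linked}. Walks with more than $\ell$ edges contribute at most $h^2n^{-20}$.

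A walk through a vertex of $Z$ splits there into two walks of positive length. A walk with a repeated vertex splits into a closed walk and a walk from $X$ to $Y$, again both of positive length. By \eqref{eq:split}, walks of these two kinds contribute at most
\[
h^2\sum_{k\le\ell}(k|Z|+k^2)(k+1)\,\delta M=o(M).
\]
Hence $\mu\ge\frac12hM\log^4n$.

We bound $D$ by the number of detours. Patterns with no detour contribute at most $L$. Patterns with one detour, lying at the beginning or the end, contribute at most $2LhM$, where the factor $h$ accounts for the free end. Patterns with one detour between two runs contribute at most $L^2M$. All other patterns contribute at most $\sum_{m\ge2}4L^{m+1}h^2\delta^{m-1}M=o(M)$. Thus $D=O(hM\log^2n)$, and $\mu/D$ is at least a constant times $\log^2n$. Lemma \ref{janson} completes the proof.
\end{proof}

For each vertex $u$ we define \emph{layers} $X_u^0,\dots,X_u^7$. Let $X_u^0=\{u\}$. Let $X_u^i$ be the set of vertices outside the earlier layers that are joined to $X_u^{i-1}$ by an edge with its stamp in the $i$-th early window. Define $Y_u^0,\dots,Y_u^7$ in the same way, using the late windows in reverse order. Then $u$ reaches every vertex of its $X$-layers in the early interval, and is reached from every vertex of its $Y$-layers in the late interval. Write $X_u=X_u^7$ and $Y_u=Y_u^7$.

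Call $u$ \emph{tame} if $|X_u^i|,|Y_u^i|\le(2d\tau)^i$ for all $i$. Call a pair $(u,v)$ \emph{linked} if $u$ and $v$ are tame and \eqref{eq:linked} holds for $X=X_u$ and $Y=Y_v$.

\begin{lemma}\label{linked}
With high probability, $u$ reaches $v$ for every linked pair $(u,v)$.
\end{lemma}

\begin{proof}
Fix $u$ and $v$, and condition on the layers $X_u^i$ and $Y_v^i$. We may assume that they satisfy the size bounds and \eqref{eq:linked}. If an $X$-layer of $u$ meets a $Y$-layer of $v$, then $u$ reaches $v$. Otherwise, let $Z$ be the union of these layers over $0\le i\le6$. The conditioning involves only pairs with an end in $Z$, so Lemma \ref{connect} applies. It shows that $u$ fails to reach $v$ with conditional probability at most $n^{-3}$. Now sum over $u$ and $v$.
\end{proof}

It remains to find a large set in which all pairs are linked. Given a constant $\theta\in(0,1]$ and a vertex set $U_0$, define
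\begin{equation}\label{eq:U}
U_{i+1}=\Big\{v:\ \sum_{y\in U_i}a_{vy}\ge\theta d\Big\}.
\end{equation}
Let $Q=A/d$. We view $Q$ as the transition matrix of a random walk that is killed with the missing probability. From outside $U_{i+1}$, the walk steps into $U_i$ with probability less than $\theta$. By induction,
\begin{equation}\label{eq:walk}
Q^7\1_{U_0}\le\1_{U_7}+7\theta\qquad\text{pointwise.}
\end{equation}

\begin{lemma}\label{layers}
Let $\theta'=(\theta/16)^7$. If $u\in U_7$, then with probability $1-o(1)$, uniformly in $u$ and $U_0$, the vertex $u$ is tame and $|X_u\cap U_0|,\,|Y_u\cap U_0|\ge\theta'h$.
\end{lemma}

\begin{proof}
We show by induction on $i$ that, with probability $1-o(1)$,
\[
|X_u^i|\le(2d\tau)^i\qquad\text{and}\qquad|X_u^i\cap U_{7-i}|\ge(\theta d\tau/8)^i .
\]
Condition on the layers up to $i-1$, and assume that they satisfy these bounds. The conditioning does not involve pairs between $X_u^{i-1}$ and the vertices outside these layers. Each such vertex $y$ therefore joins $X_u^i$ independently, with probability between $s_y/2$ and $s_y$, where
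\[
s_y=\tau\sum_{v\in X_u^{i-1}}a_{vy}\le\tau h=o(1).
\]
The mean of $|X_u^i|$ is thus at most $\frac12(2d\tau)^i$. The earlier layers contain at most $7h$ vertices and the entries of $A$ are at most $1$. So the mean of $|X_u^i\cap U_{7-i}|$ is at least
\[
\frac\tau2\,(\theta d\tau/8)^{i-1}(\theta d-7h)\ge2(\theta d\tau/8)^i .
\]
Since $d\tau\to\infty$, Chernoff's bounds complete the induction. The $Y$-layers are treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jump}]
Fix a vertex $x$ with $K_{xx}=M$. Let $H=e^{tA/2}$, so that $K_{vy}=\sum_zH_{vz}H_{yz}$. Define a probability measure on the vertices by $\nu(z)=H_{xz}^2/M$. We have $td=O(\log n)$ and $\log M\ge(\alpha\eps/2)\log n$. So by \eqref{eq:moment} there is a constant $c_0\in(0,1]$ with $(Q^8K)_{xx}\ge c_0M$. Set $\theta=c_0^2/64$. For each $z$ let
\[
U_0(z)=\{v:\ H_{vz}\ge\theta H_{xz}\},
\]
and define $U_1(z),\dots,U_7(z)$ by \eqref{eq:U}.

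Choose $z$ with law $\nu$. Independently, run the walk $Q$ from $x$ for eight steps. Let $\zeta=H_{vz}/H_{xz}$ if the walk ends at $v$, and let $\zeta=0$ if it is killed. Then
\[
\ex\zeta=(Q^8K)_{xx}/M\ge c_0,\qquad\ex\zeta^2\le\max_vK_{vv}/M=1 .
\]
By the Paley--Zygmund inequality, $\zeta\ge c_0/2\ge\theta$ with probability at least $c_0^2/4=16\theta$. So the walk ends in $U_0(z)$ with at least this probability. Applying \eqref{eq:walk} after the first step gives
\begin{equation}\label{eq:probe}
\sum_uQ_{xu}\,\nu\{z:\ u\in U_7(z)\}\ge9\theta .
\end{equation}

Say that $z$ \emph{serves} $u$ if $u$ is tame and each of $X_u$ and $Y_u$ has at least $\theta'h$ vertices in $U_0(z)$. Let $g(u)=\nu\{z:z\text{ serves }u\}$. Give the pair $(u,z)$ mass $Q_{xu}\nu(z)$. By Lemma \ref{layers}, the pairs for which $u\in U_7(z)$ but $z$ does not serve $u$ have expected total mass $o(1)$. By \eqref{eq:probe} and Markov's inequality, with high probability
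\begin{equation}\label{eq:served}
\sum_uQ_{xu}\,g(u)\ge\theta .
\end{equation}
Fix an outcome of $G$ satisfying \eqref{eq:served} and the conclusion of Lemma \ref{linked}.

Call $u$ and $v$ \emph{compatible} if the set of $z$ that serve both has $\nu$-measure at least $1/\log n$. In that case both vertices are tame, and for large $n$,
\[
\sum_{y\in X_u}\sum_{y'\in Y_v}K_{yy'}
=\sum_z\Big(\sum_{y\in X_u}H_{yz}\Big)\Big(\sum_{y'\in Y_v}H_{y'z}\Big)
\ge\frac{(\theta\theta'h)^2M}{\log n}\ge hM\log^4n .
\]
The same holds with $u$ and $v$ exchanged. So compatible vertices reach each other.

Let $m=\lceil2\log n/\log\log n\rceil$. Choose $z_1,\dots,z_m$ independently with law $\nu$, and let $S$ be the set of vertices served by all of them. We have $dQ_{xu}\le1$ and $\sum_uQ_{xu}\le1$. Jensen's inequality and \eqref{eq:served} then give
\[
\ex|S|=\sum_ug(u)^m\ge d\sum_uQ_{xu}\,g(u)^m\ge d\,\theta^m .
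\]
The expected number of incompatible pairs in $S$ is at most $n^2(\log n)^{-m}\le1$. Delete one vertex from each such pair. For some choice of $z_1,\dots,z_m$, what remains is a temporal clique of size at least $d\theta^m-1\ge d\,n^{-C/\log\log n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{linear}]
The hypotheses of Theorem \ref{jump} hold in both parts. We begin with two observations.

First, suppose that $K_{vy}\ge M/\log n$ for all $v,y$ in some set $U_0$. Then any two vertices satisfying the conclusion of Lemma \ref{layers} form a linked pair. By Lemmas \ref{linked} and \ref{layers} and Markov's inequality, with high probability
\begin{equation}\label{eq:uniform}
\omega\ge(1-o(1))\,|U_7| .
\end{equation}

Second, we have $\psi(y)\le y^2e^{\max(y,0)}$. So for any $\Lambda\ge0$, \eqref{eq:spectral} gives
\begin{equation}\label{eq:cut}
e^{sA}=I+sA+\sum_{i:\,\lambda_i>\Lambda}\psi(s\lambda_i)\,\phi_i\phi_i^T+E,\qquad|E_{xy}|\le s^2d\,e^{s\Lambda}.
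\end{equation}

(i) Here $d\ge\beta n$, so Theorem \ref{jump} gives $p_c\sim\log n/\lambda_1$. Take $s=t$ and $\Lambda=\lambda_1/2$ in \eqref{eq:cut}. Since $t\lambda_1\le\frac54\log(2n)$, the entries of $E$ are $o(1)$. Put $\Psi=\psi(t\lambda_1)$, and note that $\Psi/n\to\infty$.

In the rest of this part, implied constants depend only on $\beta$. Because $\sum_i\lambda_i^2\le n^2$, only $O(1)$ eigenvalues exceed $\Lambda$. By \eqref{eq:spectral}, their eigenvectors satisfy $|\phi_i(v)|\le\sqrt n/\lambda_i=O(1/\sqrt n)$. Hence $M=O(\Psi/n)$. As $\phi_1$ is a nonnegative unit vector with entries $O(1/\sqrt n)$, we have $\phi_1(v)\ge1/(2\sqrt n)$ for $\Omega(n)$ vertices $v$. By the pigeonhole principle, among these vertices there is a set $U_0$ of size $\Omega(n)$ such that
\[
\sum_{i:\,\lambda_i>\Lambda}\big(\phi_i(v)-\phi_i(y)\big)^2\le\frac1{2n}\qquad\text{for all }v,y\in U_0 .
\]
For $i\ge2$ we use $\phi_i(v)\phi_i(y)\ge-(\phi_i(v)-\phi_i(y))^2/4$ and $\psi(t\lambda_i)\le\Psi$. This gives $K_{vy}\ge\Psi/(8n)-o(1)\ge M/\log n$ for all $v,y\in U_0$. Moreover,
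\[
\sum_u(Q^7\1_{U_0})(u)\ge\frac{\langle Q^7\1_{U_0},\phi_1\rangle}{\max\phi_1}
=\Big(\frac{\lambda_1}d\Big)^7\frac{\langle\1_{U_0},\phi_1\rangle}{\max\phi_1}=\Omega(n).
\]
By \eqref{eq:walk}, $|U_7|=\Omega(n)$ if $\theta=\theta(\beta)$ is small enough. The claim follows from \eqref{eq:uniform}.

(ii) Take $\Lambda=\gamma'd$ and $s=c\log n/d$ in \eqref{eq:cut}, with $1/2\le c\le2$. Only $\lambda_1=d$ exceeds $\Lambda$, and $\phi_1$ is constant. Therefore
\[
(e^{sA})_{xy}=\1_{\{x=y\}}+(1+o(1))\,n^{c-1}+O\big(n^{c\gamma'-\gamma}\log^2n\big)+o(1).
\]
For fixed $c<1$ the diagonal entries tend to $1$. Together with $p_c\le\log(2n)/d$, this gives $p_c\sim\log n/d$. For $s=t$ we have $c=1+\eps/2+o(1)$ and $c\gamma'-\gamma\le c-1-(\gamma-\gamma')$. So all entries of $K$ equal $(1+o(1))M$. Take $\theta=1$ and let $U_0$ be the whole vertex set. Then $U_7$ is the whole vertex set too, and \eqref{eq:uniform} gives $\omega=n-o(n)$.
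\end{proof}

\end{document}
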